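\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Convergent KMS Bounds for Correlation Functions\\ of the Lattice $\phi^4$-System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Requardt derived lower bounds on moments of the lattice $\phi^4$-system from the classical Kubo-Martin-Schwinger (KMS) condition and positivity. We study the best two-sided bounds which these tools give on clusters of $n$ sites and polynomials of degree $2n$. For arbitrary couplings, a functional obeying these relations is exponentially close to a consistent family of Gibbs measures on clusters of size proportional to $n$. Hence the bounds converge, at every temperature, to the exact range of the Gibbs expectations. For the ferromagnet they converge exponentially at all temperatures above the critical one, in any bounded external field, so that accuracy $\delta$ is reached by a semidefinite program of size polynomial in $1/\delta$. In zero field neither the exponential order nor the temperature range can be improved. In dimension $d\ge3$, spontaneous magnetization can be certified at a finite level whenever it occurs.
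\end{abstract}

\section*{1. Introduction}

For continuous spins the classical equilibrium condition is an integration by parts formula. Absorb the inverse temperature into the Hamiltonian $H$, let ${\cal D}=\sum_i d_i\,\partial_i$ with $\partial_i=\partial/\partial S_i$, and put $Q={\cal D}H-\sum_i\partial_id_i$. The KMS-condition reads
\[
\av{{\cal D}A}=\av{A\,Q}. \tag{1.1}
\]
Together with the Cauchy-Schwarz inequality it gives the Bogoliubov inequality
\[
\av{{\cal D}A}^2\le\av{A^2}\,\av{{\cal D}Q}. \tag{1.2}
\]
These relations go back to Mermin [2] for particles and to Requardt and Wagner [3] for lattice systems. Requardt [1] applied them to the single-spin potential $\lambda S^4+mS^2$ and obtained a series of lower bounds, the basic one being
\[
\av{S_i^2}\ge\frac{\sqrt{12\lambda+m^2}-m}{12\lambda}. \tag{1.3}
\]
These bounds do not depend on the coupling between the spins or on the dimension. He also suggested that the method, if supplemented by upper bounds, might prove phase transitions.

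The same two ingredients underlie what is now called the bootstrap, in which the best bound implied by finitely many relations is found by convex optimization [4--6]. Kazakov and Zheng [7] analysed how positivity selects the solution of the one-matrix model. For Ising spins, Cho and Sun [8] proved convergence. H.~and O.~Fawzi [9] then showed that, under spatial mixing, accuracy $\delta$ is reached by a linear program of size $\exp(O(\log^d(1/\delta)))$. Polynomial convergence rates are known for related problems on compact subsets of a fixed ${\mathbb R}^N$ [10]. We know of no convergence rate for unbounded spins on an infinite lattice.

The proofs in [8,9] use that the unknowns of the program form a probability distribution on local configurations. For a {\it measure} it is also well known that (1.1) is equivalent to the Gibbs property [11]. For real spins, however, a truncated positive functional need not come from any measure, and the truncated equations (1.1) have many solutions. Section 2 removes this obstacle, with estimates that hold at every temperature (Theorem 2.7). Section 3 draws the following conclusions for the bounds of level $n$.
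\begin{itemize}
\item[i)] They converge to the exact extreme values over all Gibbs states with bounded moments (Theorem 3.1).
\item[ii)] For the ferromagnet with susceptibility $\chi<\infty$, their width is at most $C(1+\chi)^2\exp(-cn/(1+\chi)^d)$, while the program has size $e^{O(n)}$ (Theorem 3.3).
\item[iii)] In zero field, convergence is never faster than exponential, and the width is not exponentially small at or below the critical temperature (Theorem 3.5).
\item[iv)] For $d\ge3$ they determine the spontaneous magnetization from both sides (Corollary 3.6). This carries out the suggestion made in [1].
\end{itemize}

\section*{2. The Basic Estimates}

We consider real spins on ${\mathbb Z}^d$ with
\[
H=\sum_iV(S_i)-\sum_{\{i,j\}:\,i\sim j}J_{ij}S_iS_j-\sum_ih_iS_i,\qquad V(s)=\lambda s^4+ms^2. \tag{2.1}
\]
Here $i\sim j$ denotes nearest neighbours, $\lambda>0$ and $m\in{\mathbb R}$. The couplings and fields have any sign and satisfy $|J_{ij}|\le J_*$ and $|h_i|\le h_*$, where we take $h_*\ge1$. Thus
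\[
\partial_iH=V'(S_i)-g_i,\qquad g_i=h_i+\sum_{j\sim i}J_{ij}S_j .
\]
Unless a further dependence is indicated, the positive constants $c,C,\epsilon,n_0,r_0,r_1,r_2$ depend only on $d,\lambda,m,J_*,h_*$. The values of $c$ and $C$ may change from line to line. We also fix
\[
p=2|m|+h_*+dJ_*,\qquad b=1+\frac{4+h_*}{\lambda}+\frac{p^2}{\lambda^2},\qquad B=2b^{1/4}.
\]

A {\it state} is a Gibbs measure, in the sense of the Dobrushin-Lanford-Ruelle (DLR) equations, with $\sup_i\av{S_i^{2k}}<\infty$ for all $k$. The free finite-volume measure $\av{\cdot}_\Lambda$ is the marginal of a state for the couplings obtained by deleting all bonds not inside $\Lambda$. We write $\mu_0$ for the probability measure proportional to $e^{-V(s)}ds$.

An {\it $n$-cluster} is a connected set of at most $n$ sites containing the origin. For a set $Y$, let $Y^\circ$ consist of the sites of $Y$ all of whose neighbours lie in $Y$. Let ${\cal P}_n$ be spanned by the monomials $S^\alpha$ of degree $|\alpha|\le2n$ which are supported in some $n$-cluster.

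\hd{2.1 Definition:} A {\it KMS functional of level $n$} is a real linear functional $\omega$ on ${\cal P}_n$ with $\omega(1)=1$ such that, for every $n$-cluster $Y$ and every real polynomial $P$ in the spins $S_Y$,
\begin{itemize}
\item[(K1)] $\omega(P^2)\ge0$ if $\deg P\le n$;
\item[(K2)] $\omega(\partial_iP)=\omega(P\,\partial_iH)$ if $i\in Y^\circ$ and $\deg P\le2n-3$;
\item[(K3)] $|\omega(S^\alpha)|\le B^{|\alpha|}(\alpha!)^{1/4}$ for all $S^\alpha\in{\cal P}_n$.
\end{itemize}
For $A\in{\cal P}_n$, let $L_n(A)$ and $U_n(A)$ be the infimum and supremum of $\omega(A)$ over these functionals.

For translation invariant couplings and fields, a {\it homogeneous functional} is defined in the same way, except that (K3) is replaced by the condition that $\omega$ agrees on any two monomials of ${\cal P}_n$ which are translates. The corresponding bounds are $L_n^{\rm hom}(A)$ and $U_n^{\rm hom}(A)$.

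\hd{2.2 Remarks:} i) There are at most $C^n$ $n$-clusters, each carrying at most $\binom{3n}{n}\le8^n$ monomials. So all four bounds are values of semidefinite programs of size $e^{O(n)}$. They improve monotonically with $n$.

ii) Each inequality (1.2) with polynomial $A$ and $d_i$ follows from (K1) and (K2) at a finite level. In particular (1.3) follows at level $2d+1$.

iii) Condition (K3) plays the role of temperedness. By the next lemma it is automatic in the translation invariant setting of [1]. The use of integration by parts to bound moments of Gibbs measures is taken from [11].

\hd{2.3 Lemma (A Priori Bounds):} {\it (a) Every state is a KMS functional of every level.

(b) For $n\ge2d$, a homogeneous functional of level $4n$ restricts to a KMS functional of level $n$.}

\pf States satisfy (K1) and (K2), so only (K3) is at issue. Put $u(\alpha)=\omega(S^{4\alpha})\ge0$. Two applications of Cauchy-Schwarz give $|\omega(S^\gamma)|^4\le u(\gamma)$. It therefore suffices to prove
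\[
u(\gamma)\le(16b)^{|\gamma|}\gamma!\,. \tag{2.2}
\]
Let $0<\theta\le1$, and let $P\preceq P'$ mean that $P'-P$ is a sum of squares. We have
\begin{gather*}
h_iS_i\preceq\tfrac12h_*(1+S_i^2),\qquad J_{ij}S_iS_j\preceq\tfrac12J_*(S_i^2+S_j^2),\\
pS_i^2\preceq3\lambda S_i^4+\frac{p^2}{12\lambda},\qquad
\tfrac12J_*S_j^2\preceq\frac{\theta\lambda}{2d}S_j^4+\frac{dJ_*^2}{8\theta\lambda}.
\end{gather*}
Consequently
\[
\lambda S_i^4\preceq S_i\,\partial_iH+\frac{\theta\lambda}{2d}\sum_{j\sim i}S_j^4+h_*+\frac{p^2}{\theta\lambda}.
\]
Multiply by $S^{4\alpha}$ and apply $\omega$. By (K2), $\omega(S^{4\alpha}S_i\partial_iH)=(4\alpha_i+1)u(\alpha)$. With $e_i$ the unit multi-index at site $i$, we obtain
\[
u(\alpha+e_i)\le\theta^{-1}b\,(\alpha_i+1)\,u(\alpha)+\theta\max_{j\sim i}u(\alpha+e_j). \tag{2.3}
\]
Given $\gamma$ with $k=|\gamma|\ge1$, choose $i$ with $\gamma_i$ maximal and set $\alpha=\gamma-e_i$. Then $\alpha_j+1\le2\gamma_i$ for all $j$.

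(a) For a state, $\sup_ju(\alpha+e_j)$ is finite. Using (2.3) with $\theta=1/2$ at every site bounds this supremum by $8b\gamma_iu(\alpha)$. Now (2.2) follows by induction on $k$.

(b) Here $k\le2n$ and $\gamma$ is supported in an $n$-cluster. The argument below uses degrees at most $8n$ and clusters of at most $n+k+2d\le4n$ sites.

First, (2.3) for pure powers, with $\theta=1/2$, and homogeneity give $u(ke_0)\le4bk\,u((k-1)e_0)$. Hence $u(ke_0)\le(4b)^kk!$.

Next, fix a $4n$-cluster. Among the multi-indices $\beta$ of length $k$ on it which maximize $u$, take one with $\sum_j\beta_j^2$ largest. If $\beta_j\ge\beta_l\ge1$ with $j\ne l$, then
\[
u(\beta)^2\le u(\beta+e_j-e_l)\,u(\beta-e_j+e_l).
\]
Then $\beta+e_j-e_l$ would be a maximizer too, contrary to the choice of $\beta$. So $\beta$ is a pure power, and $u\le(4b)^kk!$ on all multi-indices of length $k$.

Finally put $a_l=\max\{u(\alpha+e_j):|j-i|_1\le l\}$. For $l<k$, (2.3) with $\theta=2^{-l-1}$ gives
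\[
a_l\le2^{l+2}b\gamma_iu(\alpha)+2^{-l-1}a_{l+1}.
\]
Iterate this, using $\sum_{l\ge0}2^{l+2-l(l+1)/2}\le12$, $a_k\le(4b)^kk!$ and $k!\le2^{k(k+1)/2}$. The result is
\[
u(\gamma)=a_0\le12b\gamma_i\,u(\gamma-e_i)+(4b)^k ,
\]
and (2.2) follows by induction. \qed

\medskip
Thus $L_n(A)\le\av A\le U_n(A)$ in every state. Moreover, the homogeneous interval of level $4n$ lies inside $[L_n(A),U_n(A)]$.

\hd{2.4 Extension to Power Series:} Fix a KMS functional $\omega$ of level $n\ge3$ and an $n$-cluster $Y$. Let ${\cal A}_Y$ consist of the power series $F=\sum F_\alpha S^\alpha$ in $S_Y$ for which
\[
\|F\|_r=\sum_\alpha|F_\alpha|\,r^{|\alpha|}(\alpha!)^{1/4}<\infty\qquad\mbox{for all }r\ge1 .
\]
Since $(\alpha+\beta)!\le2^{|\alpha|+|\beta|}\alpha!\,\beta!$ and $\alpha_i\le2^{|\alpha|}$,
\[
\|F_1F_2\|_r\le\|F_1\|_{2r}\|F_2\|_{2r},\qquad\|\partial_iF\|_r\le\|F\|_{2r}. \tag{2.4}
\]
If $F$ is entire and $|F(\zeta)|\le Ke^{a|\zeta|^2}$ on ${\mathbb C}^Y$, Cauchy's estimate with radii $\sqrt{\alpha_i}$ gives $|F_\alpha|\le Ke^{a|\alpha|}(\alpha!)^{-1/2}$. Hence
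\[
\|F\|_r\le K\,C_{a,r}^{|Y|}. \tag{2.5}
\]
In one variable, for $t\ge0$,
\[
\|e^{ts}\|_r=\sum_k2^{-k}\Big(\frac{(2rt)^{4k/3}}{k!}\Big)^{3/4}\le2\exp\big((2rt)^{4/3}\big). \tag{2.6}
\]

Extend $\omega$ to ${\cal A}_Y$ by discarding all terms of degree above $2n$. Then, for real $F$ and $i\in Y^\circ$,
\begin{gather*}
|\omega(F)|\le\|F\|_B, \tag{2.7}\\
\omega(F^2)\ge-2^{-n}\|F\|_{4B}^2, \tag{2.8}\\
|\omega(\partial_iF-F\,\partial_iH)|\le C2^{-n}\|F\|_{4B}. \tag{2.9}
\end{gather*}
Indeed, (2.7) follows from (K3). For the other two, write $F=P+F_>$, where $P$ is the part of degree at most $n$. Then $\|F_>\|_{2B}\le2^{-n-1}\|F\|_{4B}$ and $F^2=P^2+F_>(F+P)$. Apply (K1) and (K2) to $P$, and (2.4) and (2.7) to the remainders.

\medskip
We first treat a single spin. It is known that the solutions of the exact equations are contour integrals [12], and that positivity can select the real contour [7]. We need a quantitative version for approximate solutions which are not themselves positive. Put $r_0=8B$.

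\hd{2.5 Lemma (One Spin):} {\it Let $\ell$ be a linear functional on the above series in one variable $s$. Suppose that, for all $f$ and all $t\ge0$,
\begin{gather*}
|\ell(f)|\le K\|f\|_{r_0},\qquad|\ell(f'-V'f)|\le2^{-n}K\|f\|_{r_0},\\
|\ell(e^{\pm\ii ts})|\le K\big(1+2^{-n}\|e^{ts}\|_{r_0}^2\big).
\end{gather*}
Then $|\ell(f)-\ell(1)\mu_0(f)|\le Ce^{-cn}K\|f\|_{r_1}$.}

\pf For $q=0,1,2,3$ let $I_q(f)=\int_0^{\ii^q\infty}fe^{-V}ds$, taken along a half-axis. Then $|I_q(s^k)|\le C^{k+1}(k!)^{1/4}$, and $I_q(f'-V'f)=-f(0)$ for polynomials $f$. For $t\ge0$,
\[
|I_3(e^{\ii ts})|=|I_1(e^{-\ii ts})|=\int_0^\infty e^{ty-\lambda y^4+my^2}dy\ge c\,e^{ct^{4/3}}. \tag{2.10}
\]
The last step follows by restricting $y$ to a unit interval starting at a small multiple of $t^{1/3}$. The other six numbers $I_q(e^{\pm\ii ts})$ are bounded uniformly in $t\ge0$.

The $I_q$ are linearly independent. In a vanishing combination, (2.10) excludes $I_1$ and $I_3$, and evaluation at $1$ and $s$ then excludes $I_0$ and $I_2$. So the combinations $\sum c_qI_q$ with $\sum c_q=0$ form a three-dimensional space. They annihilate $ks^{k-1}-2ms^{k+1}-4\lambda s^{k+3}$ for all $k\ge0$, and are therefore determined by their values on $1,s,s^2$. Hence exactly one of them, $I=\sum c_qI_q$, agrees with $\ell$ on $1,s,s^2$. Its coefficients satisfy $|c_q|\le CK$.

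The numbers $\varepsilon_k=(\ell-I)(s^k)$ vanish for $k\le2$ and obey
\[
4\lambda|\varepsilon_{k+3}|\le k|\varepsilon_{k-1}|+2|m||\varepsilon_{k+1}|+2^{-n}Kr_0^k(k!)^{1/4}.
\]
Note that $k\,((k-1)!)^{1/4}\le((k+3)!)^{1/4}$. By induction, $|\varepsilon_k|\le2^{-n}Kr_1^k(k!)^{1/4}$ for a sufficiently large constant $r_1\ge r_0$. Thus
\[
|(\ell-I)(f)|\le2^{-n}K\|f\|_{r_1}. \tag{2.11}
\]
We take $r_1$ so large that also $|I_q(f)|\le C\|f\|_{r_1}$.

Now let $t$ be a small constant multiple of $n^{3/4}$, so that $\|e^{ts}\|_{r_1}^2\le4\cdot2^n$ by (2.6). The third hypothesis and (2.11) give $|I(e^{\pm\ii ts})|\le CK$. By (2.10),
\[
|c_1|+|c_3|\le CKe^{-cn},
\]
and the same bound holds for $c_0+c_2=-c_1-c_3$. Since $I_0-I_2$ is a multiple of $\mu_0$, we obtain $\ell=c'\mu_0+\ell'$ for some $c'\in{\mathbb C}$, with $|\ell'(f)|\le CKe^{-cn}\|f\|_{r_1}$. Finally, $\ell(f)-\ell(1)\mu_0(f)=\ell'(f)-\ell'(1)\mu_0(f)$. \qed

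\medskip
Let $W=\sum J_{ij}S_iS_j+\sum h_iS_i$, summed over the bonds and sites in $Y$. Let $\Pi_i$ denote integration of $S_i$ against $\mu_0$. For $i\in Y^\circ$ define
\[
T_iF=e^{-W}\,\Pi_i(e^WF)=e^{-S_ig_i}\,\Pi_i(e^{S_ig_i}F).
\]
Every state is invariant under $T_i$. Unlike the conditional expectation, $T_i$ contains no denominator, and it maps ${\cal A}_Y$ into itself.

\hd{2.6 Lemma (Resampling One Spin):} {\it For real $F\in{\cal A}_Y$ and $i\in Y^\circ$,
\[
|\omega(F)-\omega(T_iF)|\le Ce^{-cn}\|F\|_{r_2}.
\]}

\pf By (2.5), applied in $2d+1$ variables, $\|e^{\pm S_ig_i}\|_r\le C_r$. Expand
\[
\Theta=e^{S_ig_i}F=\sum_kS_i^k\Theta_k,
\]
with $\Theta_k$ independent of $S_i$. Fix $k$ with $\Theta_k\neq0$, and put $\Gamma=e^{-S_ig_i}\Theta_k$ and $\ell(f)=\omega(\Gamma f(S_i))$. We check the hypotheses of Lemma 2.5 with $K=C\|\Gamma\|_{8B}$.

The first follows from (2.4) and (2.7). The second follows from (2.9), because the neighbouring spins cancel:
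\[
\partial_i(\Gamma f)-\Gamma f\,\partial_iH=\Gamma\,(f'-V'f).
\]
For the third, put $\hat\Gamma=\Gamma/\|\Gamma\|_{8B}$, so that $\omega(\hat\Gamma^2)\le1$. Apply (2.8) to the two squares in
\[
1+\hat\Gamma^2\pm2\hat\Gamma\cos tS_i=(\hat\Gamma\pm\cos tS_i)^2+(\sin tS_i)^2 .
\]
This gives $|\omega(\hat\Gamma\cos tS_i)|\le1+3\cdot2^{-n}\|e^{ts}\|_{r_0}^2$. The sine is treated in the same way.

Lemma 2.5 with $f=s^k$, together with $\|\Gamma\|_{8B}\le C\|\Theta_k\|_{16B}$, now gives
\[
\big|\omega\big((S_i^k-\mu_0(s^k))\,e^{-S_ig_i}\Theta_k\big)\big|\le Ce^{-cn}\|\Theta_k\|_{16B}\,r_1^k(k!)^{1/4}.
\]
The arguments of $\omega$ sum over $k$ to $F-T_iF$. With $r=\max(16B,r_1)$, the right sides sum to at most $Ce^{-cn}\|\Theta\|_r\le Ce^{-cn}\|F\|_{2r}$. \qed

\medskip
We can now replace $\omega$ by probability measures. The size of the clusters is proportional to $n$, which is essential for Theorem 3.3.

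\hd{2.7 Theorem (Local Gibbs Measures):} {\it Let $\omega$ be a KMS functional of level $n\ge n_0$. For every $\epsilon n$-cluster $X$ there is a probability measure $\nu_X$ on ${\mathbb R}^X$, such that the following hold.

(a) $\nu_X$ satisfies the DLR equations exactly in every subset of $X^\circ$.

(b) If $X\subset X'$ are $\epsilon n$-clusters and $F$ is a Borel function on ${\mathbb R}^X$ with $|F(z)|\le e^{|z|^2}$, then $|\nu_X(F)-\nu_{X'}(F)|\le e^{-cn}$.

(c) If $A$ is a real polynomial in $S_X$ of degree at most $2n$, with $|A(\zeta)|\le e^{|\zeta|^2}$ on ${\mathbb C}^X$, then $|\nu_X(A)-\omega(A)|\le e^{-cn}$.}

\pf Let $Y$ be $X$ (in part (b), $X'$) together with its neighbours, so that $|Y|\le(2d+1)\epsilon n\le n$. We write $\eta$ for any bound of the form $C^{|Y|}e^{-cn}$. For $Z\subset Y^\circ$ and $z\in{\mathbb R}^Z$ define
\[
\Psi_{Z,z}(S)=\exp\big(W(z,S_{Y\setminus Z})-W(S)\big),\qquad
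\rho_Z(dz)=\omega(\Psi_{Z,z})\,\mu_0^{\otimes Z}(dz). \tag{2.12}
\]
Terms of $W$ which do not touch $Z$ cancel, so the signed measure $\rho_Z$ does not depend on $Y$. Also $\rho_\emptyset=1$.

With $a=dJ_*+h_*$ we have $|W(\zeta)|\le a(|\zeta|^2+|Y|)$, and so
\[
|\Psi_{Z,z}(\zeta)|\le e^{a|z|^2+2a|\zeta|^2+2a|Y|}. \tag{2.13}
\]
By (2.5), both $\|\Psi_{Z,z}\|_r$ and $\|\Psi_{Z,z}^{1/2}\|_r^2$ are at most $C_r^{|Y|}e^{a|z|^2}$. Moreover $\int e^{(a+1)|z|^2}d\mu_0^{\otimes Z}\le C^{|Y|}$. Since $\omega$ is a finite combination of Taylor coefficients, it commutes with the integrals over $z$ below.

{\it Positivity.} The function $\Psi_{Z,z}$ is the square of a real element of ${\cal A}_Y$. By (2.8) and (2.7), the negative part and the total variation of $\rho_Z$ satisfy
\[
\rho_Z^-(e^{|z|^2})\le\eta,\qquad|\rho_Z|(e^{|z|^2})\le C^{|Y|}. \tag{2.14}
\]

{\it Consistency.} For $i\in Y^\circ\setminus Z$,
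\[
T_i\Psi_{Z,z}=\int\Psi_{Z\cup\{i\},(z,z_i)}\,\mu_0(dz_i).
\]
So the marginal of $\rho_{Z\cup\{i\}}$ on ${\mathbb R}^Z$ has density $\omega(T_i\Psi_{Z,z})$ with respect to $\mu_0^{\otimes Z}$. By Lemma 2.6, this differs from $\omega(\Psi_{Z,z})$ by at most $\eta e^{a|z|^2}$. Adding sites one at a time gives $|\rho_X(F)-\rho_{X'}(F)|\le\eta$ for $F$ as in (b). Starting from the empty set gives $|\rho_X(1)-1|\le\eta$.

{\it Moments.} Let $A$ be as in (c), and let $Z\subset X$. With $T_Z=\prod_{i\in Z}T_i$,
\[
T_ZA=\int A(z,S_{X\setminus Z})\,\Psi_{Z,z}\,\mu_0^{\otimes Z}(dz).
\]
By (2.13), $|T_ZA(\zeta)|\le C^{|Y|}e^{(2a+1)|\zeta|^2}$. Hence (2.5) and Lemma 2.6 show that $\omega(T_ZA)$ changes by at most $\eta$ when a site is added to $Z$. As $\omega(T_XA)=\rho_X(A)$, we get $|\rho_X(A)-\omega(A)|\le\eta$.

Choose $\epsilon$ so small and $n_0$ so large that all these errors are exponentially small in $n$, and set
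\[
\nu_X=\rho_X^+/\rho_X^+(1).
\]
By (2.14), $|\nu_X(F)-\rho_X(F)|\le\eta$ whenever $|F|\le e^{|z|^2}$. This proves (b) and (c), after a last adjustment of $\epsilon$, $c$ and $n_0$.

By (2.12), the Lebesgue density of $\rho_X$ is the Boltzmann factor of the terms of $H$ inside $X$, multiplied by a function of $z_{X\setminus X^\circ}$ alone. Taking the positive part preserves this form, which proves (a). \qed

\section*{3. Two-Sided Bounds for the $\phi^4$-System}

We begin with the general Hamiltonian (2.1), and then specialize to the ferromagnet.

\hd{3.1 Theorem (The Case of Arbitrary Couplings):} {\it For every polynomial $A$,
\[
L_n(A)\uparrow\min\av A,\qquad U_n(A)\downarrow\max\av A\qquad(n\to\infty),
\]
where the extrema are taken over all states. For translation invariant couplings and fields, $L_n^{\rm hom}(A)$ and $U_n^{\rm hom}(A)$ converge to the extrema over all translation invariant states.}

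\pf Choose functionals $\omega_n$ of level $n$ with $\omega_n(A)\to\lim U_n(A)$. Choose cubes $X_n\uparrow{\mathbb Z}^d$ with $|X_n|\le\epsilon n$, and let $\nu_n=\nu_{X_n}$ be given by Theorem 2.7. For each $\alpha$, $\nu_n(S^\alpha)-\omega_n(S^\alpha)\to0$.

By (K3), a subsequence of $\nu_n$ converges weakly, with all its moments, to a measure $\mu$ obeying (K3). The DLR kernels map bounded continuous local functions to functions of the same kind. So by 2.7(a), $\mu$ is a state, and $\mu(A)=\lim U_n(A)$. With Lemma 2.3(a) this proves the claim for $U_n$. Also $L_n(A)=-U_n(-A)$.

In the homogeneous case, first apply Lemma 2.3(b). The moments of $\mu$ are then translation invariant, and by (K3) they determine $\mu$. \qed

\hd{3.2 The Ferromagnetic Case:} For finite $\phi^4$-systems with $J_{ij}\ge0$ we use three known inequalities.
\begin{itemize}
\item FKG: in any external field, increasing functions are positively correlated.
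\item Griffiths: in zero field, expectations of monomials are nonnegative and increase with each $J_{ij}$.
\item Ding-Song-Sun: in any external field, of any signs, the covariance of $S_u$ and $S_k$ is at most the zero-field value of $\av{S_uS_k}$.
\end{itemize}
For the first two see [13,14]. The third was proved for Ising spins in [15]; the $\phi^4$ version is in [16, Section 2].

For constant coupling $J$ and zero field, let
\[
G(k)=\sup_\Lambda\av{S_0S_k}_\Lambda,\qquad\chi(J)=\sum_kG(k).
\]
It is known that $\chi(J)<\infty$ precisely for $J<J_c$, where $J_c=J_c(d,\lambda,m)$ is the threshold of spontaneous magnetization [17,18]. We use this only to interpret the condition $\chi(J)<\infty$.

\hd{3.3 Theorem (Exponential Convergence):} {\it Let $0\le J_{ij}\le J\le J_*$, let the fields $|h_i|\le h_*$ be arbitrary, and suppose $\bar\chi:=1+\chi(J)<\infty$. Then the state is unique. For every polynomial $A$ and all $n$ with $A\in{\cal P}_n$,
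\[
U_n(A)-L_n(A)\le C_A\,\bar\chi^{\,2}\exp\big(-cn/\bar\chi^{\,d}\big). \tag{3.1}
\]
The constants $c$ and $C_A$ are uniform up to the critical point. In the translation invariant case the same estimate holds for $U_{4n}^{\rm hom}(A)-L_{4n}^{\rm hom}(A)$ when $n\ge2d$.}

\medskip
The recursion in the proof follows the idea of the marginal sampler of Anand and Jerrum [19] for finite spin spaces. We use it in a Lipschitz form, with a contraction factor like the one in Simon's inequality [18].

\pf By (K3), we may assume that $n$ exceeds a threshold depending only on $A$ and the fixed parameters. Let $\omega$ be a KMS functional of level $n$, with measures $\nu_X$ as in Theorem 2.7. Fix a box $\Lambda$ containing all sites within distance $n$ of the origin. We shall compare $\omega(A)$ with $\av A_\Lambda$.

For $Z\subset\Lambda$, let $E_Z$ be the conditional expectation in $\av{\cdot}_\Lambda$ given $S_Z$. It is the expectation in a ferromagnet on $\Lambda\setminus Z$ with modified fields. Put
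\[
\kappa(x)=J\sum_{|e|_1=1}G(x+e),\qquad\mbox{so that}\quad\sum_x\kappa(x)=2dJ\chi(J).
\]

{\it Step 1: influence of one spin.} Let $F$ depend on $S_Z$ and $S_\Sigma$, where $\Sigma\subset\Lambda\setminus Z$, and let $F$ be 1-Lipschitz in each $S_u$, $u\in\Sigma$. The functions $\sum_{u\in\Sigma}S_u\pm F$ are increasing in $S_\Sigma$. The three inequalities in 3.2 therefore give
\[
|{\rm Cov}_Z(F,S_k)|\le\sum_{u\in\Sigma}{\rm Cov}_Z(S_u,S_k)\le\sum_{u\in\Sigma}G(u-k).
\]
For $j\in Z$, differentiating the conditional measure in $S_j$ produces $\sum_kJ_{jk}{\rm Cov}_Z(F,S_k)$, summed over the neighbours $k\in\Lambda\setminus Z$ of $j$. Writing ${\rm Lip}_j$ for the Lipschitz constant in $S_j$, we get
\[
{\rm Lip}_j(E_ZF)\le{\rm Lip}_j(F)+\sum_{u\in\Sigma}\kappa(u-j). \tag{3.2}
\]

{\it Step 2: the conditional error.} Call $(Z,v,F)$ a {\it test} if $v\notin Z$ and $F$ is a Borel function of $S_Z$ and $S_v$ with ${\rm Lip}_v(F)\le1$. Put $\tilde F=F-E_ZF$. For $k\le\epsilon n$ let
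\[
{\cal E}(k)=\sup|\nu_X(\tilde F)|,
\]
taken over all $k$-clusters $X$ and all tests with $Z\cup\{v\}\subset X$.

Subtracting $F(S_Z,0)$ does not change $\tilde F$, so we may assume $|F|\le|S_v|$. At $S_Z=0$ we have $E_Z|S_v|=\av{|S_v|}_{\Lambda\setminus Z}\le C$, by Lemma 2.3(a). Then (3.2) gives
\[
|\tilde F|\le|S_v|+C+\sum_{j\in Z}\kappa(v-j)|S_j|\le C\bar\chi\,e^{|S_X|^2}. \tag{3.3}
\]
By 2.7(c) and (K3), $\nu_X(S_j^2)\le C$. The first bound in (3.3) thus yields
\[
{\cal E}(k)\le C\bar\chi. \tag{3.4}
\]

{\it Step 3: contraction.} There is an integer $1\le R\le4dJ\chi(J)+1$ with
\[
\sum_{|x|_\infty=R}\kappa(x)\le\tfrac12,
\]
since otherwise $\sum_x\kappa(x)$ would exceed $2dJ\chi(J)$. Let $w=(2R+1)^d\le C\bar\chi^{\,d}$, and suppose $k+w\le\epsilon n$.

Take a $k$-cluster $X$ and a test in it. Put $X'=X\cup\{j:|j-v|_\infty\le R\}$, which is a $(k+w)$-cluster. List the sites of $\{j:|j-v|_\infty=R\}\setminus Z$ as $j_1,\dots,j_s$, and set
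\[
Z_t=Z\cup\{j_1,\dots,j_t\},\qquad\Phi_t=E_{Z_t}F\qquad(0\le t\le s).
\]
The set $D=\{j:|j-v|_\infty<R\}\setminus Z$ contains $v$, lies in $(X')^\circ$, and has its outer boundary in $Z_s$. Hence $\Phi_s$ is the integral of $F$ against the DLR kernel of $D$. By 2.7(a), $\nu_{X'}(F)=\nu_{X'}(\Phi_s)$. Therefore
\[
\nu_{X'}(\tilde F)=\sum_{t=1}^s\nu_{X'}\big(\Phi_t-E_{Z_{t-1}}\Phi_t\big).
\]
As $F$ does not depend on $S_{j_t}$, (3.2) gives ${\rm Lip}_{j_t}(\Phi_t)\le\kappa(v-j_t)$. So the $t$-th term is at most $\kappa(v-j_t)\,{\cal E}(k+w)$ in modulus. Passing from $\nu_{X'}$ to $\nu_X$ by 2.7(b) and (3.3), we obtain
\[
{\cal E}(k)\le C\bar\chi e^{-cn}+\tfrac12\,{\cal E}(k+w).
\]
For $k\le\epsilon n/2$, iterate this $\lfloor\epsilon n/(2w)\rfloor$ times and use (3.4):
\[
{\cal E}(k)\le C\bar\chi\exp\big(-cn/\bar\chi^{\,d}\big). \tag{3.5}
\]

{\it Step 4: polynomials.} Let $A$ have degree $q\ge1$ and be supported in the cluster $X=\{v_1,\dots,v_k\}$. For $\tau\ge1$, let $A_\tau$ be $A$ with every spin clipped to $[-\tau,\tau]$. Then
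\[
{\rm Lip}_j(A_\tau)\le C_A\tau^q,\qquad|A-A_\tau|\le C_A\tau^{-q}\sum_{j\in X}S_j^{2q}.
\]
Write
\[
A_\tau-\av{A_\tau}_\Lambda=\sum_{t=1}^k\big(E_{\{v_1,\dots,v_t\}}A_\tau-E_{\{v_1,\dots,v_{t-1}\}}A_\tau\big).
\]
By (3.2), each term is $C_A\tau^q\bar\chi$ times the function $\tilde F$ of a test. The moments of order $2q$ of $\nu_X$ and $\av{\cdot}_\Lambda$ are at most $C_A$. With 2.7(c) we find
\[
|\omega(A)-\av A_\Lambda|\le C_A\big(e^{-cn}+\tau^q\bar\chi\,{\cal E}(k)+\tau^{-q}\big).
\]
Choose $\tau^q=\exp(cn/(2\bar\chi^{\,d}))$, with $c$ as in (3.5). Since $\av A_\Lambda$ does not depend on $\omega$, this proves (3.1).

All states therefore have the same moments, and by (K3) they coincide. The homogeneous statement follows from Lemma 2.3(b). \qed

\hd{3.4 Remark:} For fixed $A$ and $J<J_c$, Theorem 3.3 and Remark 2.2 i) give an interval of width $\delta$ around the infinite-volume expectation from a program of size $\delta^{-O(\bar\chi^{\,d})}$. This is polynomial in $1/\delta$ in every dimension. The bound of [9], for Ising spins, is $\exp(O(\log^d(1/\delta)))$. No weak coupling assumption is needed here, and the potential may have arbitrarily deep wells.

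\hd{3.5 Theorem (Optimality):} {\it Let $J_{ij}=J>0$ and $h_i=0$. Then
\[
U_n(S_0)=-L_n(S_0)\ge c\,G(k)\qquad\mbox{whenever }|k|_1\ge n. \tag{3.6}
\]
Consequently $U_n(S_0)\ge c_J^{\,n}$ for some $c_J>0$ depending also on $J$. The width $U_n(S_0)-L_n(S_0)$ decays exponentially if and only if $\chi(J)<\infty$.}

\pf The equality follows from spin-flip symmetry. Let $\Lambda$ contain $k$ and all sites within distance $n$ of the origin. Modify $\av{\cdot}_\Lambda$ by a field $h_k=1$. No $n$-cluster contains $k$, so by Lemma 2.3(a) the modified measure is a KMS functional of level $n$ for the zero-field model. Its value on $S_0$ is
\[
\frac{\av{S_0\sinh S_k}_\Lambda}{\av{\cosh S_k}_\Lambda}\ge c\,\av{S_0S_k}_\Lambda,
\]
by Griffiths' inequality and (K3). Taking the supremum over $\Lambda$ proves (3.6).

For $k=(n,0,\dots,0)$, keep only the $n$ bonds of the segment from $0$ to $k$, which lowers the correlation. Expand the Boltzmann factor in the numerator. All terms are nonnegative, and retaining the one of first order in each bond gives
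\[
G(k)\ge J^n\,\mu_0(s^2)^{n+1}\big/\mu_0(e^{Js^2})^{n+1}.
\]
This proves the exponential lower bound.

If $U_n(S_0)$ decays exponentially, then (3.6) with $n=|k|_1$ makes $G$ summable. The converse is Theorem 3.3. \qed

\medskip
We finally turn to the ordered phase. Let $J_{ij}=J>0$ and $h_i=0$, and let $M=\av{S_0}^+$ be the spontaneous magnetization. Two further known results are needed.
\begin{itemize}
\item Gunaratnam, Panagiotis, Panis and Severo [20]: at every $J$, each tempered translation invariant Gibbs measure is a mixture of the two ergodic states $\av{\cdot}^\pm$, which are exchanged by the spin flip.
\item Fr\"ohlich, Simon and Spencer [21]: for $d\ge3$, in any limit of the periodic finite-volume measures, the two-point function is a constant $\sigma\ge0$ plus the Fourier transform of a function with values in $[0,1/E(k)]$. Here $E(k)=2J\sum_{a=1}^d(1-\cos k_a)$.
\end{itemize}
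With $\Lambda_N=\{0,\dots,N-1\}^d$, put
\[
Q_N=\Big(N^{-d}\sum_{x\in\Lambda_N}S_x\Big)^2,\qquad
\Delta_N=\int_{[-\pi,\pi]^d}\Big|N^{-d}\sum_{x\in\Lambda_N}e^{\ii k\cdot x}\Big|^2\frac{d^dk}{(2\pi)^dE(k)}.
\]

\hd{3.6 Corollary (Detecting the Phase Transition):} {\it For every $J>0$ and every even polynomial $A$, both $L_n^{\rm hom}(A)$ and $U_n^{\rm hom}(A)$ converge to $\av A^+$. For $d\ge3$ and $Q_N\in{\cal P}_n$,
\[
L_n^{\rm hom}(Q_N)-\Delta_N\le M^2\le U_n^{\rm hom}(Q_N), \tag{3.7}
\]
and both sides tend to $M^2$ as $n\to\infty$ and then $N\to\infty$. In particular, $M>0$ if and only if $L_n^{\rm hom}(Q_N)>\Delta_N$ for some finite $n$ and $N$.}

\pf A translation invariant state is tempered, by the ergodic theorem applied to $S_0^2$. By [20], all such states agree on even polynomials, and Theorem 3.1 gives the first claim.

Let $q_N$ be their common value on $Q_N$. Ergodicity of $\av{\cdot}^+$ gives $q_N\to M^2$. The proof of Lemma 2.3(a) applies on a torus, so the periodic measures have a subsequential limit which is a translation invariant state. By [21], $\sigma\le q_N\le\sigma+\Delta_N$. Dominated convergence gives $\Delta_N\to0$, so $\sigma=M^2$. Now (3.7) and its limit follow from $L_n^{\rm hom}(Q_N)\le q_N\le U_n^{\rm hom}(Q_N)$ and the first claim. \qed

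\hd{3.7 Remarks:} i) For $N=1$, the test in Corollary 3.6 is the criterion of [21], fed with a lower bound on $\av{S_0^2}$ such as (1.3). Raising $n$ and $N$ extends it to the whole ordered phase.

ii) For $J\ge J_c$ we have proved convergence, but no rate. Theorem 3.5 concerns the bounds $L_n$ and $U_n$ in zero field. It leaves open the rate in a nonzero field, and the rate of the homogeneous bounds in the ordered phase.

\begin{thebibliography}{99}
\bibitem{1} M. Requardt: A New Class of Bounds for Correlation Functions in Euclidean Lattice Field Theory and Statistical Mechanics of Spin Systems, arXiv preprint (1995)
\bibitem{2} N.D. Mermin: J. Math. Phys. {\bf 8} (1967) 1061
\bibitem{3} M. Requardt; H.J. Wagner: Phys. Lett. {\bf A} (1989) 303
\bibitem{4} J. Kuntz; M. Ottobre; G.-B. Stan; M. Barahona: Bounding stationary averages of polynomial diffusions via semidefinite programming, arXiv:1606.01153
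\bibitem{5} P.D. Anderson; M. Kruczenski: Nucl. Phys. {\bf B 921} (2017) 702
\bibitem{6} M. Cho; B. Gabai; Y.-H. Lin; V.A. Rodriguez; J. Sandor; X. Yin: Bootstrapping the Ising model on the lattice, arXiv:2206.12538
\bibitem{7} V. Kazakov; Z. Zheng: J. High Energy Phys. {\bf 06} (2022) 030
\bibitem{8} M. Cho; X. Sun: Bootstrap, Markov Chain Monte Carlo, and LP/SDP hierarchy for the lattice Ising model, arXiv:2309.01016
\bibitem{9} H. Fawzi; O. Fawzi: Convergence of linear programming hierarchies for Gibbs states of spin systems, arXiv:2506.06125
\bibitem{10} C. Schlosser; M. Tacchi; A. Lazarev: Convergence rates for the moment-SoS hierarchy, arXiv:2402.00436
\bibitem{11} S. Albeverio; Yu.G. Kondratiev; M. R\"ockner; T.V. Tsikalenko: J. Funct. Anal. {\bf 171} (2000) 366
\bibitem{12} S. Garc\'ia; Z. Guralnik; G.S. Guralnik: Theta vacua and boundary conditions of the Schwinger-Dyson equations, arXiv:hep-th/9612079
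\bibitem{13} J. Glimm; A. Jaffe: Quantum Physics, A Functional Integral Point of View, Springer, N.Y. 1981
\bibitem{14} B. Simon; R.B. Griffiths: Commun. Math. Phys. {\bf 33} (1973) 145
\bibitem{15} J. Ding; J. Song; R. Sun: A new correlation inequality for Ising models with external fields, arXiv:2107.09243
\bibitem{16} R. Bauerschmidt; B. Dagallier: Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures, arXiv:2202.02295
\bibitem{17} M. Aizenman; D.J. Barsky; R. Fern\'andez: J. Stat. Phys. {\bf 47} (1987) 343
\bibitem{18} B. Simon: Commun. Math. Phys. {\bf 77} (1980) 111; E.H. Lieb: ibid. 127
\bibitem{19} K. Anand; M. Jerrum: Perfect sampling in infinite spin systems via strong spatial mixing, arXiv:2106.15992
\bibitem{20} T.S. Gunaratnam; C. Panagiotis; R. Panis; F. Severo: Random tangled currents for $\varphi^4$: translation invariant Gibbs measures and continuity of the phase transition, arXiv:2211.00319
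\bibitem{21} J. Fr\"ohlich; B. Simon; T. Spencer: Commun. Math. Phys. {\bf 50} (1976) 79
\end{thebibliography}
\end{document}
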